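\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\defemph}[1]{{\sl #1}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}}
\newcommand{\SO}[1]{\mathrm{SO}(#1)}
\newcommand{\const}{\mathrm{const}}
\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}\def\ZZ{{\mathbb Z}}\def\TT{{\mathbb T}}
\def\kG{{\mathcal G}}\def\kH{{\mathcal H}}\def\kK{{\mathcal K}}
\def\kM{{\mathcal M}}\def\kN{{\mathcal N}}\def\kO{{\mathcal O}}
\def\kR{{\mathcal R}}\def\kS{{\mathcal S}}\def\kX{{\mathcal X}}

\begin{document}

\title{Generic Instability in the Energy-Momentum Gap for Relative
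Equilibria with Euclidean Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the symmetry group of a Hamiltonian system is not compact, there is a
gap between formal stability of a relative equilibrium and stability by
energy-momentum confinement. For the Euclidean symmetry of an axisymmetric
underwater vehicle, KAM theory gives stability in this gap if the phase space
has dimension~12. We prove that the opposite happens in every higher
dimension. For a residual set of smooth invariant Hamiltonians, every
axisymmetric relative equilibrium in the gap that avoids certain explicit
resonances is Lyapunov unstable. The same holds for elliptic wild relative
equilibria. This establishes, for these systems, the smooth form of Arnold's
conjecture on the generic instability of elliptic equilibria. No
hyperbolicity, convexity or twist is assumed.
\end{abstract}

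\section{Introduction}

A relative equilibrium of a Hamiltonian system with symmetry group $\kG$ is
a motion that stays in one group orbit. It is stable if all motions that
begin near that group orbit remain near it. The usual test is formal
stability, that is, definiteness of the second variation of a combination of
energy and momentum. For compact $\kG$ this test is sufficient. For
noncompact $\kG$ it controls in general only those perturbations that do not
change the momentum~\cite{LM,PRW04}.

Patrick, Roberts and Wulff~\cite{PRW08} studied the resulting gap for
axisymmetric relative equilibria and the group
$\kG=\SO2\ltimes\RR^3\times\SO2$. In the Kirchhoff model of an underwater
vehicle, the gap contains all the falling motions that are stabilized by
spin. That model has dimension~12, and they proved stability in the gap by
KAM theory. From dimension~14 on they expected Arnold diffusion to destroy
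stability \cite[Section~3.1]{PRW08}.

This expectation is the counterpart, for such systems, of Arnold's
conjecture that a generic elliptic equilibrium with indefinite energy is
unstable in three or more degrees of freedom (see~\cite{Fayad,FPSS}). For
nonresonant equilibria, what is known about the conjecture concerns examples
and density. Douady~\cite{Douady} proved that instability is dense in the
smooth category. Fayad~\cite{Fayad} gave the first analytic examples, and
Fayad, Paradela, Saprykina and Seara~\cite{FPSS} showed that locally
integrable analytic systems with at least five degrees of freedom are limits
of unstable ones. The genericity theorem of Kaloshin, Mather and
Valdinoci~\cite{KMV} is restricted to resonant points with convex twist. The
difficulty in passing from density to genericity is the following. Douady
makes the Hamiltonian integrable on a ball that shrinks with the size of the
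perturbation, and his orbits escape only from that ball. A Baire argument
requires an escape distance that does not depend on the perturbation.

Here we prove generic instability in every dimension $\ge14$. There is a
residual set of smooth $\kG$-invariant Hamiltonians for which \emph{all}
relative equilibria in the gap are unstable, apart from those whose linear
frequencies satisfy one of an explicit, locally finite list of resonances.
In particular, all those with Diophantine frequencies are unstable. The
theorem also covers indefinite axisymmetric relative equilibria that are not
formally stable, and the rotating relative equilibria called wild
in~\cite{PRW04}. It gives a converse to the stability test of~\cite{PRW08}.
\emph{In dimension at least~14, and if the axial symmetry acts nontrivially
on the reduced space, a generic axisymmetric relative equilibrium is stable
if and only if it is stable by energy-momentum confinement.} To our
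knowledge this is the first class of nonresonant elliptic equilibria for
which instability has been shown to be residual.

The proof rests on a branch of elliptic relative periodic orbits, which
leaves the relative equilibrium inside its energy level and has a definite
length. We follow Douady's two stages, first integrability and then
diffusion, but in a thin tube around this branch instead of a ball. The tube
is cut by resonances that cannot be removed, and generically no single
resonance runs along it. So the orbits must change resonance many times, and
must pass through separatrices. Passages through double resonances are known
for convex systems~\cite{GK,KS,KZ}. We give an elementary construction that
needs no convexity. Its underlying mechanism is Arnold's~\cite{Arnold}.
Kicking an orbit repeatedly at one isolated place is an idea of
Herman~\cite{MS}, and steering the flow on an invariant torus by a term
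linear in the actions is an idea of Ma\~n\'e~\cite{Mane}. As
in~\cite{Fayad,FPSS}, a conserved quantity serves as the parameter that
switches the diffusion on.

The paper is organized as follows. In Section~\ref{sec:dyn} we reduce the
system and construct the branch. In Section~\ref{sec:inst} we state the
instability results and derive them from a perturbation theorem.
Section~\ref{sec:drift}, which does not use the symmetry, produces drift
along chains of resonances of an integrable system. In
Section~\ref{sec:branch} we find such a chain along the branch, and this
proves the perturbation theorem. In Section~\ref{sec:appl} we apply the
results to the Kirchhoff model with one additional mode of vibration.

\section{Dynamics near relative equilibria with vertical momentum}
\label{sec:dyn}

In this section we fix the setting, which is that of~\cite{PRW08}, and find
the relative periodic orbits along which the instability develops. Let
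$\kG=\SO2\ltimes\RR^3\times\SO2$, where the first factor rotates $\RR^3$
about the vertical axis. Suppose that $\kG$ acts properly and symplectically
on a connected symplectic manifold $\kM$, with an equivariant momentum map.
Let $\kH$ be the space of smooth $\kG$-invariant functions on $\kM$, with
the topology of $C^\infty$ convergence on compact sets. It is a Fr\'echet
space, so its residual subsets are dense. Throughout,
\[
\dim\kM=2d+8,\qquad d\ge3 .
\]
We put $\TT=\RR/2\pi\ZZ$, and $|k|_\perp=|k_3|+\dots+|k_d|$ for
$k\in\ZZ^d$. Complex canonical coordinates are written
$z_l=\sqrt{2I_l}\,e^{i\theta_l}$, with $\dot\theta_l=\partial H/\partial I_l$.

\subsection{Reduction by $\kK=\RR^3\times\SO2$}

Let $\kX$ be the quotient, by the abelian normal subgroup $\kK$, of the open
set on which $\kK$ acts freely. The momentum of $\kK$ descends to a
submersion
\[
\nu=(\zeta,s)\colon\kX\to\CC\times\RR^2,
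\]
where $\zeta$ is the horizontal linear momentum, and $s$ consists of the
vertical linear momentum and the spin. The fibers of $\nu$ are the
symplectic reduced spaces. They have dimension $2d$, and each $H\in\kH$
induces a Hamiltonian flow on each of them.

The circle $\kG/\kK$ acts on $\kX$, sending $(\zeta,s)$ to
$(e^{i\phi}\zeta,s)$. Every smooth, compactly supported, circle-invariant
function on $\kX$ defines an element of $\kH$. A momentum is
\defemph{vertical} if $\zeta=0$. The circle preserves the vertical fibers,
and on these it has a conserved momentum $J$. It preserves no other fiber.

We consider relative equilibria $x_e$ with vertical momentum
$\nu_e=(0,s_e)$, of two kinds. An \defemph{axisymmetric} one projects to an
equilibrium in $\kX$ that is fixed by the circle. A \defemph{free} one has
trivial isotropy, and projects to a free orbit of the circle. We identify
$x_e$ with this point or circle, and \defemph{stability} means its Lyapunov
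stability in $\kX$. This is $\kG$-stability in $\kM$.

By the equivariant Darboux--Moser theorem with parameters, a neighborhood of
$x_e$ in $\kX$ is the product of a neighborhood of $\nu_e$ and a
neighborhood $W$ of $x_e$ in its fiber. The symplectic form and the circle
action on $W$ do not depend on $\nu$ (compare \cite[Theorem~2.1 and
Remark~2.6]{PRW08}). We normalize so that $H(x_e)=J(x_e)=0$.

\subsection{Admissible relative equilibria}

An axisymmetric $x_e$ is \defemph{elliptic} if $W$ has canonical coordinates
$z_1,\dots,z_d$ in which, at $\nu=\nu_e$,
\[
H=\omega\cdot I+O(|z|^3),\qquad J=n\cdot I,\qquad
\omega\in\RR^d,\quad n\in\ZZ^d .
\]
Following~\cite{PRW08}, an axisymmetric $x_e$ is in the \defemph{EM-region}
if the Hessian of $H$ on $W$ is definite. It is in the \defemph{gap} if that
Hessian is not definite but the Hessian of some $H+\lambda J$ is. In the
EM-region $x_e$ is stable, and in the gap it is stable within its fiber
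\cite[Propositions~3.1 and~3.3]{PRW08}.

A free $x_e$ is \defemph{elliptic} if $W$ has canonical coordinates
$\theta_1,I_1,z_2,\dots,z_d$, with $J=I_1$, in which
\[
H=\omega\cdot I+O(I_1^2+|I_1||z|+|z|^3).
\]
In this case $I_1$ takes both signs, and we put $n=(1,0,\dots,0)$. The
number $\omega_1$ is the angular velocity about the vertical, and $x_e$ is
\defemph{wild} in the sense of~\cite{PRW04} when $\omega_1\ne0$.

\begin{definition}\label{df:adm}
An elliptic relative equilibrium is \defemph{admissible} if, for some
numbering of the modes,
\begin{enumerate}
\item $n_1\ne0$ and $\omega_1\omega_2<0$ in the axisymmetric case, or
$\omega_1\ne0$ in the free case; and
\item the numbers $\varpi_l=\omega_l-\omega_1n_l/n_1$ satisfy
$k_2\varpi_2+\dots+k_d\varpi_d\ne0$ for all integers $k_2,\dots,k_d$, not all
zero, with $|k_3|+\dots+|k_d|\le4$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rm:adm}
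An elliptic axisymmetric $x_e$ is admissible if $n\ne0$ and the $\omega_l$
are rationally independent and not all of one sign. Indeed, take any mode
with $n_l\ne0$ as the first, and any mode of the opposite sign as the
second. In the gap $x_e$ is elliptic and $n\ne0$ automatically.
\end{remark}

\subsection{A branch of relative periodic orbits}

\begin{proposition}\label{pr:branch}
Let $x_e$ be admissible. In its fiber there is a smooth family of $2$-tori
$T_\varepsilon$, $0<\varepsilon\le\varepsilon_0$, invariant under the flow
and the circle, which tends to $x_e$ as $\varepsilon\to0$. On
$T_\varepsilon$ we have $H=0$ and $J=\varepsilon^2J^*$, where $J^*\ne0$. For
$0<a<b\le\varepsilon_0$, a neighborhood in $W$ of
$T_{[a,b]}=\bigcup_{a\le\varepsilon\le b}T_\varepsilon$ has canonical
coordinates $\theta_1,\theta_2,I_1,I_2$, $z=(z_3,\dots,z_d)$ such that
\begin{enumerate}
\item the circle acts by $\theta\mapsto\theta+\phi n$, for an integer vector
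which we again call $n$;
\item $H=h_0(I_1,I_2)+\sum_{l\ge3}\Omega_l(I_1,I_2)I_l+O(|z|^3)$, and
$T_{[a,b]}$ is given by $z=0$, $(I_1,I_2)\in\gamma$, for an arc $\gamma$ of
$\{h_0=0\}$;
\item with $(\Omega_1,\Omega_2)=\nabla h_0$, the vectors
$(\Omega_1,\Omega_2)$ and $(n_1,n_2)$ are independent, and
\begin{equation}\label{eq:R}
k\cdot\Omega\ne0\quad\text{if}\quad
k\in\ZZ^d\setminus\{0\},\quad k\cdot n=0,\quad |k|_\perp\le4 .
\end{equation}
\end{enumerate}
\end{proposition}

The existence of the tori is a continuation argument of
Poincar\'e--Lyapunov type, as in~\cite{Nekhoroshev}.

\begin{proof}
Scale all actions by $\varepsilon^2$, and divide $H$ and $J$ by
$\varepsilon^2$. This leaves $J$ unchanged and gives
$H^\varepsilon=\omega\cdot I+O(\varepsilon)$, which is smooth through
$\varepsilon=0$. On the torus $I_1=-\omega_2/\omega_1$, $I_2=1$,
$z_3=\dots=z_d=0$ we have $H^0=0$ and $J=J^*=-n_1\varpi_2/\omega_1\ne0$. The
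flow of $H^0-(\omega_1/n_1)J$ for the time $2\pi/\varpi_2$ fixes this torus
pointwise, and multiplies $z_l$ by $\mu_l=\exp(2\pi i\varpi_l/\varpi_2)$. By
admissibility,
\begin{equation}\label{eq:mult}
\mu_3^{k_3}\cdots\mu_d^{k_d}\ne1\qquad\text{for}\quad 0<|k|_\perp\le4 .
\end{equation}

Since $\omega_1n_2-\omega_2n_1\ne0$, the section $\theta_1=\theta_2=0$ is
transverse to the $\RR^2$ action generated by $(H^\varepsilon,J)$, and has
coordinates $H^\varepsilon,J,z_3,\dots,z_d$. Adjusting the two flow times
gives a return map of the section, which preserves each level set of
$(H^\varepsilon,J)$ and is symplectic on it. As $\mu_l\ne1$, it has a
locally unique fixed point on each level set, for small $\varepsilon$. The
$\RR^2$ orbits of these points are tori. The numbers $\mu_l^{\pm1}$ are
distinct, so the multipliers stay on the unit circle, and they still
satisfy~\eqref{eq:mult}. Undo the scaling. By uniqueness, the tori for
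different $\varepsilon$ fit together into a symplectic $4$-manifold $\kN$,
fibered by $(H,J)$ over a neighborhood of the segment $H=0$,
$J=\varepsilon^2J^*$, $0<\varepsilon\le\varepsilon_0$.

Restrict $\kN$ to a thin rectangle around the part $a\le\varepsilon\le b$ of
this segment, and choose action-angle coordinates on it. The symplectic
normal bundle splits into the eigenplanes of the multipliers. Each of these
is a Hermitian line bundle on which $\RR^2$ acts unitarily. Over each torus
the period lattice acts on such a line by a character. Extend it to a
character of $\RR^2$, smoothly over the rectangle. Take a unit vector along
a section of the fibration, and transport it by the $\RR^2$ action divided
by this character. We obtain a global frame in which $\RR^2$ acts by
characters that are constant on each torus. The equivariant symplectic
neighborhood theorem now gives (a) and~(b).

The independence in (c) is that of $\mathrm dH$ and $\mathrm dJ$ on $\kN$.
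If $k\cdot n=k\cdot\Omega=0$, then $e^{ik\cdot\theta}$ is invariant under
the linearized $\RR^2$ action. For $|k|_\perp\le4$, \eqref{eq:mult} then
forces $|k|_\perp=0$, and independence forces $k=0$.
\end{proof}

\section{Instability of relative equilibria}\label{sec:inst}

In this section we state the main results, and reduce them to a statement
about a single orbit segment.

\begin{theorem}\label{th:main}
Let $\dim\kM\ge14$. There is a residual set $\kR\subseteq\kH$ such that, for
$H\in\kR$, every admissible relative equilibrium of $H$ is unstable.

More precisely, let $T_\varepsilon$ be its branch, let
$0<a<b\le\varepsilon_0$, and let $V_a,V_b,V$ be any neighborhoods in $\kX$
of $T_a,T_b,T_{[a,b]}$. Then some orbit of $H$ runs inside $V$ from $V_a$ to
$V_b$.
\end{theorem}

The set $\kR$ does not depend on the relative equilibrium. This is possible
because the following result, which is proved in Section~\ref{sec:branch},
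holds for every Hamiltonian.

\begin{theorem}\label{th:pert}
Let $x_e$ be an admissible relative equilibrium of any $H\in\kH$, and let
$V_a,V_b,V$ be as above. Then every neighborhood of $H$ in $\kH$ contains a
Hamiltonian with an orbit that runs inside $V$ from $V_a$ to $V_b$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix a countable base of $\kX$ that is closed under finite unions. For three
sets in it, let $\kO(V_a,V_b,V)\subseteq\kH$ consist of the Hamiltonians
with an orbit that runs inside $V$ from $V_a$ to $V_b$. This set is open, so
its boundary is closed and nowhere dense. Let $\kR$ be the complement of
these countably many boundaries.

Let $H\in\kR$. The neighborhoods in the statement can be shrunk to members
of the base. By Theorem~\ref{th:pert}, $H$ is in the closure of
$\kO(V_a,V_b,V)$. It is not in the boundary, so it is in the set.
Instability follows by fixing $b$ and a small $V_b$, and letting $a\to0$.
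\end{proof}

\begin{corollary}\label{co:iff}
Let $\dim\kM\ge14$, and let $\mathcal A(H)\subseteq\kX$ be the set of
axisymmetric relative equilibria of $H$ at which the circle acts
nontrivially on $W$. For a residual set of $H\in\kH$, there is an open dense
subset of $\mathcal A(H)$ whose members are stable if and only if they are
in the EM-region.
\end{corollary}

\begin{proof}
Call $x_e\in\mathcal A(H)$ decided if its linearization on $W$ has simple
nonzero eigenvalues, and one of the following holds: some eigenvalue is not
imaginary, $x_e$ is in the EM-region, or $x_e$ is admissible. This is an
open condition on $(H,x_e)$, and a decided relative equilibrium persists
when $H$ is perturbed. For $H\in\kR$, it is stable exactly in the second
case.

Any $x_e\in\mathcal A(H)$ can be made decided by adding to $H$ a small
invariant quadratic form on $W$, suitably cut off. Indeed, having simple
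nonzero eigenvalues is a nonempty Zariski open condition on invariant forms.
If the eigenvalues are then imaginary, $x_e$ is elliptic. We can make the
$\omega_l$ rationally independent and use Remark~\ref{rm:adm}.

For $V$ in the base, the Hamiltonians with a decided relative equilibrium in
$V$ form an open set. Remove the boundaries of these sets from $\kR$. For
the remaining $H$, every $V$ that meets $\mathcal A(H)$ contains a decided
relative equilibrium.
\end{proof}

\begin{remark}
Since $J$ differs on $T_a$ and $T_b$, the orbits of Theorem~\ref{th:main}
have $\zeta\ne0$ once $V_a$ and $V_b$ are small. So an arbitrarily small
horizontal momentum causes a departure of fixed size. In the free case this
happens even if $\omega_2,\dots,\omega_d>0$, when $x_e$ is a strict local
minimum of the reduced energy at fixed momentum. The bound $\dim\kM\ge14$ is
optimal, by the KAM results of~\cite{PRW08}.
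\end{remark}

\begin{remark}
If the circle acts trivially on $W$, the branch is not available and we
prove nothing. In particular, Arnold's conjecture for a single Hamiltonian
without symmetry is not settled here. Our perturbations are smooth rather
than analytic, and we give no bound on the time of escape.
\end{remark}

\section{Drift in integrable systems}\label{sec:drift}

In this section $H$ is a Hamiltonian with $d\ge3$ degrees of freedom. We
assume that an open subset of its phase space has action-angle coordinates
$(\Theta,c)\in\TT^d\times D$, in which $H=\alpha(c)$ and $\nabla\alpha\ne0$.
The open set $D\subseteq\RR^d$ need not be connected. We identify a subset
of $D$ with the union of its tori, and write $Q_c$ for the restriction of
the Hessian $\alpha''(c)$ to $\nabla\alpha(c)^\perp$.

\subsection{Chains of resonances}

\begin{definition}
Let $k\in\ZZ^d$ be primitive. A \defemph{leg} with resonance $k$ is a smooth
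embedded arc in $D$, compact or half-open, along which
\[
\alpha=0,\qquad k\cdot\nabla\alpha=0,\qquad\alpha''(k,k)\ne0,
\]
and whose projection to $\RR^d/\RR k$ is injective.
\end{definition}

Injectivity is automatic inside a convex set on which $\alpha''(k,k)\ne0$.
We call $c$ \defemph{resonant} if the three displayed conditions hold at $c$
for some $k$.

\begin{lemma}\label{le:net}
Let $\kS$ be a connected open subset of $\{\alpha=0\}$ on which $Q_c$ has
rank at least~$2$. Then the resonant points are dense in $\kS$, and any two
of them are joined by a path made of finitely many compact legs in $\kS$.
\end{lemma}

\begin{proof}
For $a\in\RR^d$ put $\Sigma_a=\kS\cap\{a\cdot\nabla\alpha=0\}$. Fix
$c_0\in\kS$, and choose tangent vectors $a_1,a_2$ at $c_0$ such that
$Q_{c_0}(a_i,a_i)\ne0$ and the covectors $Q_{c_0}(a_i,\cdot)$ are
independent. The functions $a_i\cdot\nabla\alpha$ are two of the coordinates
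of a small cube in $\kS$ around $c_0$. In this cube, for $a$ near $a_i$, the
set $\Sigma_a$ is a graph close to the $i$th coordinate hyperplane. Each
graph of the first family meets each graph of the second. So any two points
of the graphs with $a$ of rational direction are joined by legs.

A point $c$ near $c_0$ lies on $\Sigma_{a_i(c)}$, where $a_i(c)$ is the
projection of $a_i$ to $\nabla\alpha(c)^\perp$. Approximating $a_i(c)$ by
rational directions proves density. If $c$ is resonant, with resonance $k$,
then $\Sigma_k$ is a hypersurface near $c$, transverse to at least one of
the $\Sigma_{a_i(c)}$. It therefore meets one of the rational graphs
arbitrarily near $c$. Hence all resonant points near $c_0$ are joined to one
another, and the lemma follows from the connectedness of $\kS$.
\end{proof}

We also have to pass between different components of $D$.

\begin{definition}\label{df:cross}
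Let $(y,x,p,F)\in\TT\times\TT^{d-1}\times\RR\times\RR^{d-1}$ be canonical
coordinates on an open set, in which $H$ does not depend on $x$. Then $F$ is
a parameter for a reduced system in $(y,p)$. A \defemph{crossing} consists
of
\begin{enumerate}
\item a value $F_*$ for which the zero level of the reduced system is a
saddle, with $y\ne0$, and two separatrices, which are graphs over the
$y$-circle with $H_p\ne0$ away from the saddle;
\item values $F\to F_*$ for which the zero level is a closed curve that
follows each separatrix once;
\item two half-open legs, made of tori $\{p=p(y,F),\ F=\const\}$ with
$F\to F_*$, one converging to each separatrix. On the section $y=0$ of
either leg, its angle $k\cdot\Theta$ must have the form $m\cdot x+\const$
with $m\ne0$.
\end{enumerate}
A \defemph{chain} is a finite sequence of oriented legs that begins and ends
at points of $D$. Successive legs either are the two legs of a crossing, or
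have a common end point, which is called a \defemph{joint}. The closures of
the legs in phase space do not otherwise meet.
\end{definition}

\begin{theorem}\label{th:chain}
Let $V_a$, $V_b$ and $V$ be neighborhoods of the first torus, the last torus
and the closure of a chain. There are arbitrarily $C^\infty$-small functions
$P$, compactly supported in $V$, such that $H+P$ has an orbit that runs
inside $V$ from $V_a$ to $V_b$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Drift along a leg}

We begin with a standard way to close a small gap between two orbits.

\begin{lemma}\label{le:join}
Let $\sigma$ be an embedded orbit segment of a Hamiltonian $H_*$, from $z^-$
to $z^+$, and let $B$ be an open set that meets it. Suppose that
$H_n\to H_*$ in $C^\infty$, $z_n^\pm\to z^\pm$ and $H_n(z_n^\pm)=0$. Then,
for large $n$, there are $P_n\to0$ supported in $B$ such that $H_n+P_n$ has
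an orbit segment from $z_n^-$ to $z_n^+$. These segments converge to
$\sigma$.
\end{lemma}

\begin{proof}
Take a small flow box in $B$ which $\sigma$ crosses once. It has canonical
coordinates $(t,E,u)$ with $E=H_n$, which converge as $n\to\infty$. The
forward orbit of $z_n^-$ and the backward orbit of $z_n^+$ cross it at
values $u_n^-$ and $u_n^+$ whose difference tends to zero. Let $\ell_n(u)$
be the linear Hamiltonian whose time one map is the translation by
$u_n^+-u_n^-$. Take $P_n=b(t)\chi(E,u)\ell_n(u)$, where $b$ is a bump
function of integral~$1$ and $\chi$ is a cutoff.
\end{proof}

To use this lemma we have to know that the rest of the orbit avoids $B$.
This is why the orbits of the next lemma are confined in angle as well as in
action. Put
\[
v(Y)=\cos\tfrac14-\cos Y,
\]
so that $v<0$ for $|Y|<\frac14$ and $v>0$ for $\frac14<|Y|\le\pi$.

\begin{lemma}\label{le:leg}
Let $\Gamma$ be a compact oriented leg with resonance $k$, let
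$Y=k\cdot\Theta-\const$, and let $U$ be a neighborhood of $\Gamma$. There is
a function $q(c)$ supported in $U$, with $q=0$ and $k\cdot\nabla q=1$ on
$\Gamma$, such that
\[
H_\mu=H+\mu\,q(c)\,v(Y)
\]
has the following property for each small $\mu>0$. Let $z^-$ be any point of
the first torus with $Y=-\frac12$, and $z^+$ any point of the last torus
with $Y=\frac12$. There are arbitrarily $C^\infty$-small $P$ supported in
$U$ for which $H_\mu+P$ has a zero energy orbit segment from arbitrarily
near $z^-$ to arbitrarily near $z^+$. Along it $|Y|<\frac34$ and
$\operatorname{dist}(c,\Gamma)=O(\mu)$.
\end{lemma}

Note that every torus of $\Gamma$ is invariant for $H_\mu$, and that
$\dot Y=\mu v(Y)$ on it.

\begin{proof}
Complete $Y$ linearly to action-angle coordinates $(Y,x,p,F)$, so that
$\partial_p=k\cdot\nabla$. Near $\Gamma$ the set $\alpha_p=0$ is a graph
$p=p_0(F)$, and $\Gamma$ projects to an embedded arc $\bar\Gamma$ in the
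space of $F$. Let $q$ be $p-p_0(F)$, cut off in $U$. Then, near $\Gamma$,
\[
H_\mu=\alpha_0(F)+q\bigl(a(q,F)\,q+\mu v(Y)\bigr),
\]
where $a\ne0$, and where $\alpha_0=0$ and $\mathrm d\alpha_0\ne0$ on
$\bar\Gamma$. The variable $F$ is conserved.

For $F\in\bar\Gamma$ the zero level in the $(Y,q)$ cylinder consists of the
curve $q=0$, on which $\dot Y=\mu v$, and a curve $q\approx-\mu v/a$, on
which $\dot Y\approx-\mu v$. They cross at two saddles, $Y=\pm\frac14$, and
bound an eye over $|Y|<\frac14$. The side of the eye on the second curve,
which we call the lid, runs from $Y=-\frac14$ to $Y=\frac14$. Now move $F$
slightly off $\{\alpha_0=0\}$. On one side of this hypersurface, the zero
level contains a closed curve just inside the eye. On the other side, it
contains a through curve, which follows $q=0$ from $Y=-\frac12$, then the
lid, and then $q=0$ up to $Y=\frac12$.

Take a flow box around the middle of the lid, for all $F$ near $\bar\Gamma$,
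with canonical coordinates $(t,H_\mu,\hat x,F)$, $0\le t\le t_0$. Here $t$
is the time from the section $Y=0$, and $\hat x$ is the value of $x$ on that
section. Let $\Xi(F)$ be a vector field whose flow traverses $\bar\Gamma$ in
unit time, and let $F_i$ be the point reached at time $i/M$, $0\le i\le M$.
With a bump function $b$ of integral~$1$, and a cutoff $\chi$ equal to $1$
near $H_\mu=0$, $\hat x=0$, $F\in\bar\Gamma$, put
\[
P_1=-M^{-1}\,b(t)\,\chi(H_\mu,\hat x,F)\;\Xi(F)\cdot\hat x .
\]
Fix $M$ so large that $P_1$ is as small as required. The Hamiltonian
$H_\mu+P_1$ has $M$ disjoint zero energy segments $\sigma_i$ across the box.
On $\sigma_i$ we have $\hat x=0$, and $F$ moves from $F_{i-1}$ to $F_i$.

It remains to connect these segments outside the box. Choose $F_i'$ close to
$F_i$, on the side of the closed curves if $0<i<M$, and on the side of the
through curves if $i=0,M$. At $F=F_i'$ there is a zero energy arc of the
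reduced system, lying outside the box, which runs from $Y=-\frac12$ to $t=0$
if $i=0$, from $t=t_0$ to $t=0$ if $0<i<M$, and from $t=t_0$ to $Y=\frac12$
if $i=M$. Each arc passes a saddle, so its duration $T_i$ tends to infinity
as $F_i'\to F_i$.

We want these arcs to have $\hat x=0$ at the box, and the $x$ coordinates of
$z^\pm$ at $Y=\pm\frac12$. This requires a correction
$e_i\in[-\pi,\pi]^{d-1}$ to the increment of $x$ along the $i$th arc. Add to
the Hamiltonian a function $g(F)$, cut off in $U$, with
\[
g(F_i')=0,\qquad\nabla g(F_i')=e_i/T_i .
\]
Outside the box this makes exactly these corrections, and changes neither
the reduced motion nor the energy of the arcs. Since the $F_i$ are distinct
and fixed, we can arrange that $g\to0$ in $C^\infty$ as $F_i'\to F_i$. The
ends of the arcs then converge to $z^\pm$ and to the ends of the $\sigma_i$.
Apply Lemma~\ref{le:join} to each $\sigma_i$, using a small ball inside the
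box and away from the other segments.
\end{proof}

\subsection{Passage through joints and crossings}

We will stop each leg a little before a joint or a crossing, and jump over
what is left with Lemma~\ref{le:join}. The obstacle is that the arriving and
departing orbits can fill their tori more and more densely as the jump
becomes short. We remove it by a perturbation of fixed size, which leaves
these tori invariant, but separates one passage of each orbit from all its
other passages by a fixed distance.

\begin{proof}[Proof of Theorem~\ref{th:chain}]
Give the $j$th leg an angle $Y_j=k_j\cdot\Theta-\const$, with values in
$(-\pi,\pi]$. The constants are chosen successively. After a joint at which
the two resonances are parallel, take $k_{j+1}=k_j$ and $Y_{j+1}=Y_j-3$.
After a crossing, the constant is chosen in step~2. Otherwise it is
arbitrary. Enclose the joints, and the separatrices of the crossings, in
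small disjoint neighborhoods in $V$. Each of these is to meet only the two
adjacent legs, and to stay away from their other ends. The functions $G_n$
and balls $B$ below are confined to these neighborhoods.

Exhaust the interior of each leg by a sequence of compact legs, indexed by
$n$. For fixed $n$ these truncated legs are disjoint. We add to $H$ the term
$\mu qv(Y_j)$ of Lemma~\ref{le:leg} for each of them, with disjoint supports
and with $\mu$ small depending on $n$. At a given joint or crossing, $Y$ and
$Y'$ denote the angles of the earlier and the later leg. The last torus of
the earlier truncated leg is $L_n$, and the first torus of the later one is
$L_n'$. Fix a small $\eta>0$.

\step{1. Joints.} Let $c_n$ and $c_n'$ be the actions of $L_n$ and $L_n'$.
Both tend to the joint $c_*$. Choose $X\in\RR^d$ with
$k_j\cdot X=k_{j+1}\cdot X=1$. Let $b(Y,Y')\ge0$ be positive on the segment
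from $(1,-2)$ to $(2,-1)$, and supported within distance $\frac18$ of it. On
this support, $Y'\ge-\frac54$ implies $Y\ge\frac32$. Let $\rho(Y)$ be $0$
for $Y\le\frac54$ and $1$ for $Y\ge\frac32$, let $\chi$ be a cutoff equal to
$1$ near $c_*$, and add
\[
G_n=\eta\,\chi(c)\,b(Y,Y')\;X\cdot\bigl(c-(1-\rho)c_n-\rho c_n'\bigr).
\]
This converges to $G_*=\eta\chi b\,X\cdot(c-c_*)$. The torus $c_*$ is
invariant for $H+G_*$, with $\dot Y=\dot Y'=\eta b$. It therefore carries an
orbit segment $\sigma$ from a point with $(Y,Y')=(1,-2)$ to a point with
$(Y,Y')=(2,-1)$. Let $B$ be a small ball around the point of $\sigma$ with
$(Y,Y')=(\frac32,-\frac32)$.

On the part $Y<\frac54$ of $L_n$ the function $G_n$ vanishes. There the
total vector field is tangent to $L_n$, and $\dot Y=\mu v(Y)+\eta b$, which
is positive for $\frac12\le Y\le1$. So $L_n$ carries an \defemph{exit
segment}, along which $Y$ increases from $\frac12$ to $1$, and which ends at
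the angles at which $\sigma$ begins. In the same way, $L_n'$ carries an
\defemph{entry segment}, which begins at the angles at which $\sigma$ ends,
and along which $Y'$ increases from $-1$ to $-\frac12$. Both avoid the
closure of $B$.

\step{2. Crossings.} On each separatrix take a flow box for $H$ around the
section $y=0$, with canonical coordinates $(t,H,\hat x,F)$, $|t|\le t_0$.
The first box is on the separatrix approached by the earlier leg. On the
tori of that leg $Y$ is constant along the flow of $H$, so in the box it
equals $m\cdot\hat x+\const$. We use this formula to define $\hat Y$ on the
whole box. In the second box we define $\hat Y'=m'\cdot\hat x+\const$
likewise.

Choose a point $z$ of the first separatrix with $t=0$ and $\hat Y=1$. By
Definition~\ref{df:cross}(b) there are zero energy orbits of $H$, with
$F\to F_*$, which start on the first section at points tending to $z$, pass
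the saddle once, and reach the second section. After passing to a
subsequence, their end points converge to a point $z'$ of the second
separatrix. Choose the constant in $Y'$ so that $\hat Y'(z')=-1$. The part
of the $n$th of these orbits between the two boxes is the \defemph{transit
segment}. It does not meet any leg.

Let $b\ge0$ be a nonzero bump function supported in $(-t_0,0)$, and let
$\beta\ge0$ be supported in $(-\frac18,\frac18)$, with $\beta(0)>0$. Choose
$X,X'$ with $m\cdot X=m'\cdot X'=1$, and a cutoff $\chi(H,F)$ equal to $1$
near $(0,F_*)$. If $F_n$ and $F_n'$ are the values of $F$ on $L_n$ and
$L_n'$, add
\[
G_n=\begin{cases}
\eta\,\chi\,b(t)\,\beta(\hat Y-1)\;X\cdot(F-F_n)&\text{in the first box},\\
\eta\,\chi\,b(-t)\,\beta(\hat Y'+1)\;X'\cdot(F-F_n')&\text{in the second box}.
\end{cases}
\]
Again $G_n$ converges in $C^\infty$ to a function $G_*$. It vanishes on
$L_n$, which is therefore invariant, with
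$\dot Y=\mu v(Y)+\eta b(t)\beta(Y-1)$.

Take the point of $L_n$ with $t=0$ and with the $\hat x$ coordinate of $z$,
and follow its orbit backward until $Y=\frac12$. This is the exit segment.
For small $\mu$, its first backward passage through $-t_0<t<0$ lowers $Y$ by
at least some $\eta_0>0$ that does not depend on $n$. After that
$Y\le1-\eta_0$. So the exit segment avoids the closure of a fixed small ball
$B$ in $\{0<t<t_0,\ |\hat Y-1|<\eta_0/2\}$, centered on the segment
$\sigma=\{0\le t\le t_0\}$ of the orbit of $z$. The ends of $\sigma$ are the
limits of the end of the exit segment and the start of the transit segment.
Symmetrically, we get an entry segment on $L_n'$, and a second segment
$\sigma$ and ball $B$ in the part $-t_0\le t\le0$ of the second box.

\step{3. Assembly.} The functions $G_*$ are proportional to $\eta$. Fix
$\eta$ so that their sum is as small as required. For each large $n$, choose
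the neighborhoods $U$ of the truncated legs inside $V$, disjoint from each
other and from the transit segments. Take $\mu$ so small that the terms
$\mu qv$ have $C^n$ norm less than $1/n$. Decreasing $\mu$ if necessary, the
regions to which Lemma~\ref{le:leg} confines its orbits miss the supports of
all the $G_n$ and the closures of all the balls, because $|Y_j|<\frac34$ in
these regions.

Apply Lemma~\ref{le:leg} to each truncated leg. For $z^-$ take the end of
its entry segment, and for $z^+$ the start of its exit segment. At the two
ends of the chain the choice is arbitrary. Make the perturbations less than
$1/n$ in $C^n$. If they and the errors at $z^\pm$ are small enough, each
resulting orbit extends backward and forward so as to follow the whole entry
and exit segments to within $1/n$, and still avoids the balls.

The Hamiltonians $H_n$ built in this way converge to $H+\sum G_*$. The
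extended orbits and the transit segments have zero energy and avoid all the
balls. The two ends of each gap between them converge to the ends of one of
the segments $\sigma$. Lemma~\ref{le:join} closes all these gaps, for large
$n$, by perturbations that are supported in the balls and tend to zero.
\end{proof}

\section{Drift along the branch}\label{sec:branch}

In this section we prove Theorem~\ref{th:pert}. We use the coordinates of
Proposition~\ref{pr:branch}, fix $s=s_e$, and regard $\zeta$ as a parameter.
An invariant function of these variables, multiplied by an invariant cutoff,
is an element of $\kH$. All modifications of $H$ below are understood in
this way.

\subsection{An integrable normal form}

For a function $h(I)$, with gradient $\Omega$ such that
$(\Omega_1,\Omega_2)\ne0$, the vectors
\[
\tau_1=(-\Omega_2,\Omega_1,0,\dots,0),\qquad
\tau_2=(-\Omega_1\Omega_3,-\Omega_2\Omega_3,\Omega_1^2+\Omega_2^2,0,\dots,0)
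\]
are independent and orthogonal to $\Omega$. Put $Q_{ij}=h''(\tau_i,\tau_j)$
and $\delta=Q_{11}Q_{22}-Q_{12}^2$. Where $\delta\ne0$, the restriction $Q$
of $h''$ to $\Omega^\perp$ has rank at least~$2$.

A \defemph{monomial} is a function
\[
g(I_1,I_2)\,e^{i(k_1\theta_1+k_2\theta_2)}\,z^{u}\bar z^{u'}\,
\zeta^{j}\bar\zeta^{j'} .
\]
Its \defemph{harmonic} is $k=(k_1,k_2,u-u')\in\ZZ^d$, and its
\defemph{weight} is $|u|+|u'|+5(j+j')$. It is invariant when
$k\cdot n+j-j'=0$. The least weight of an invariant monomial with harmonic
$k$ is
\[
w(k)=|k|_\perp+5|k\cdot n|,
\]
and this weight is attained for exactly one choice of $u,u',j,j'$.

\begin{proposition}\label{pr:nf}
After an arbitrarily small modification of $H$, and an equivariant,
$\zeta$-dependent canonical change of coordinates that is the identity on
$\{z=\zeta=0\}$, we have
\begin{equation}\label{eq:nf}
H=h(I,|\zeta|^2)+f_1+\dots+f_M
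\end{equation}
for small $z,\zeta$ and for $(I_1,I_2)$ near an arc $\gamma$. This arc lies
in $\{h=0,\ z=\zeta=0\}$, and is arbitrarily close to the original arc. With
$\Omega$, $Q$ and $\delta$ computed from $h(I,0)$, the following hold.
\begin{enumerate}
\item Each $f_i$ is supported over a small disc $D_i$ in the $(I_1,I_2)$
plane, centered at an interior point $c_i$ of $\gamma$. The closed discs are
disjoint.
\item Each $f_i$ is a finite sum of invariant monomials whose harmonics are
nonzero multiples of one primitive vector $k^i$, and $w(k^i)\ge5$. The
coefficient of the monomial with harmonic $k^i$ and weight $w(k^i)$ does not
vanish at $c_i$.
\item The only zero of $k^i\cdot\Omega$ on $\gamma\cap\bar D_i$ is $c_i$. It
is simple, and $Q(k^i,k^i)\ne0$ there.
\item The zeros of $\delta$ on $\gamma$ are simple, and lie neither in the
closed discs nor at the ends of $\gamma$. At each of them $Q_{11}\ne0$, and
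the covectors $Q(\tau_1,\cdot)$ and $\mathrm d\delta$ are independent on
$\Omega^\perp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the modification is to be small in $C^{N_0}$, and put
$N=5N_0+5$. We expand in $z$ and $\zeta$ by weight. The Poisson bracket of
terms of weights $w$ and $w'$ has weight at least $w+w'-2$. Let $G$ be a
monomial of weight $w\ge3$ and harmonic $k$. Up to sign, its bracket with
$h_0+\sum_{l\ge3}\Omega_lI_l$ is $i(k\cdot\Omega)G$ plus terms of higher
weight. So, wherever $k\cdot\Omega\ne0$, the time one map of a real
invariant generator removes a term of weight $w$ and harmonic $\pm k$, and
otherwise changes only higher weights.

\step{1. Weights three and four.} Truncate the Fourier series, in
$\theta_1$ and $\theta_2$, of the terms of these weights. At high order this
is a small invariant modification. These terms do not contain $\zeta$, so
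by~\eqref{eq:R} all their nonzero harmonics can be removed. The terms of
weight at most~$4$ now form a function $h(I)$.

\step{2. General position.} Add to $h$ a small polynomial of degree two in
$I$. At each point, the coefficients of the polynomial vary the $2$-jet of
$h$ arbitrarily. By the parametric transversality theorem we may therefore
assume that this $2$-jet, as a map on the $(I_1,I_2)$ plane, is transverse
to any countable list of submanifolds. We use the following, for all
linearly independent $k,k'\in\ZZ^d$. The sets
\[
\{h=k\cdot\Omega=0\},\qquad\{h=\delta=0,\ Q_{11}\ne0\}
\]
have codimension two, so they give simple zeros along the new arc $\gamma$.
The sets
\begin{gather*}
\{h=k\cdot\Omega=k'\cdot\Omega=0\},\qquad\{h=k\cdot\Omega=h''(k,k)=0\},\\
\{h=Q_{11}=Q_{12}=0\},\qquad\{h=k\cdot\Omega=\delta=0,\ Q_{11}\ne0\}
\end{gather*}
have codimension three, so they are avoided. Note that $\delta=Q_{11}=0$
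implies $Q_{12}=0$. Condition~\eqref{eq:R} survives, because the
independence in Proposition~\ref{pr:branch}(c) allows only finitely many of
the numbers in~\eqref{eq:R} to be small.

\step{3. Higher weights.} Truncate the Fourier series of all terms of
weights $5,\dots,N$, so that their harmonics satisfy $|k|\le K$. The
condition that each term of weight $3\le w\le N$ has $|k|\le(w-2)K$ is
preserved by Poisson brackets, and by multiplication with functions of
$(I_1,I_2)$. So only harmonics with $|k|\le NK$ can occur up to weight $N$
in what follows, whatever cutoffs are used.

Let $c_1,\dots,c_M$ be the points of $\gamma$ at which $k\cdot\Omega=0$ for
some $0<|k|\le NK$. Move the ends of $\gamma$ slightly, so that they are
neither among these points nor zeros of $\delta$. By step~2, the resonances
at $c_i$ are the multiples of one primitive $k^i$, and $w(k^i)\ge5$
by~\eqref{eq:R}. Choose small discs $D_i$, and cutoffs $\chi_i$ supported in
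$D_i$ and equal to $1$ near $c_i$. For $k\ne0$ let $\chi^k$ be the sum of
those $\chi_i$ for which $k\in\ZZ k^i$. For $|k|\le NK$ the function
$(1-\chi^k)/(k\cdot\Omega)$ is smooth near $\gamma$. So, for the weights
$5,\dots,N$ in turn, we can replace each monomial with harmonic $k\ne0$ by
its product with $\chi^k$.

This gives~\eqref{eq:nf} up to a remainder with no terms of weight $\le N$.
The remainder vanishes to order at least $N_0+1$ on $\{z=\zeta=0\}$. Delete
it for $|(z,\zeta)|\le\rho$, by means of a cutoff at that scale. This
modification is $O(\rho)$ in $C^{N_0}$, and $\rho$ can be taken arbitrarily
small.

\step{4. Last adjustments.} To obtain (b), add to $f_i$ a small multiple of
$\chi_i$ times the real part of the invariant monomial with harmonic $k^i$,
least weight, and $g=1$. Finally add $\varepsilon I_3^3$ to $h$. This does
not alter the $2$-jet of $h$ along $\gamma$, but it changes
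$Q_{11}\,\mathrm d\delta(\tau_2)-Q_{12}\,\mathrm d\delta(\tau_1)$ by
$6\varepsilon(\Omega_1^2+\Omega_2^2)^3Q_{11}^2$. A suitable small
$\varepsilon$ makes this expression nonzero at each zero of $\delta$, which
completes~(d).
\end{proof}

\subsection{Construction of a chain}

\begin{proof}[Proof of Theorem~\ref{th:pert}]
We may assume that $H$ has the form~\eqref{eq:nf}. For a small $r>0$ we work
in the single fiber $\zeta=r^{5/2}$, $s=s_e$, in the region where
$r/2<I_l<3r$ for $l\ge3$. There $(\theta,I)$ are smooth coordinates. Put
$h_r(I)=h(I,r^5)$. Over $D_i$ the Hamiltonian depends on the angles only
through $y=k^i\cdot\theta-\const$, so it is integrable. We fix the constant
so that, at $c_i$, the lowest weight part of $f_i/Q(k^i,k^i)$ is a positive
multiple of $-\cos y$. The proof has four steps.

\step{1. Action-angle coordinates.} Outside the supports of the $f_i$,
consider the tori $I=c$. Over $D_i$, with $k=k^i$, consider all tori
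\begin{equation}\label{eq:tori}
I=c+q(y)\,k,\qquad\int_\TT q\,\mathrm dy=0,
\end{equation}
on which $H$ is constant and $k\cdot\nabla_IH\ne0$. They come from regular
level curves of a system with one degree of freedom. So two of them coincide
if they meet, and they do meet if they have the same $c$. By the implicit
function theorem, the values of $c$ that occur form an open set $D$, on
which $q$ and the energy $\alpha$ are smooth functions of $c$. The
generating function $c\cdot\theta+\int_0^yq\,\mathrm dy$ gives action-angle
coordinates $(\Theta,c)$ on the union of all these tori. We have
$\Theta=\theta$ on the section $y=0$, and outside the supports.

Fix $\kappa_0>0$. We claim that, for small $r$, the set $D$ contains every
$c$ over $D_i$ and near $\gamma$ such that
\begin{equation}\label{eq:far}
r\le c_l\le2r\quad(l\ge3),\qquad|k\cdot\nabla h_r(c)|\ge\kappa_0r,
\end{equation}
and that there
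\begin{equation}\label{eq:close}
\partial^j(\alpha-h_r)=O(r^{5/2-j}),\qquad j=0,1,2 .
\end{equation}
To see this put $\Delta=k\cdot\nabla h_r(c)$, $q=r^{5/2}\tilde q/\Delta$ and
$\alpha=h_r(c)+r^{5/2}\tilde\alpha$. The equation $H=\alpha$ becomes
\[
\tilde q+r^{5/2}\Delta^{-2}\,g(c,q)\,\tilde q^2
+r^{-5/2}f_i(y,c+qk)=\tilde\alpha,\qquad\int_\TT\tilde q\,\mathrm dy=0,
\]
where $g$ is a Taylor remainder of $h_r$. Use $I/r$ and $c/r$ as variables.
Since $w(k)\ge5$, the function $r^{-5/2}f_i$ is bounded with all its
derivatives. The factors $r^{5/2}\Delta^{-2}$ and $r^{3/2}\Delta^{-1}$ are
$O(r^{1/2})$ with all their derivatives. So the equation is solved by a
contraction, and $\tilde q$ and $\tilde\alpha$ have bounded derivatives.
Also $k\cdot\nabla_IH=\Delta+O(r^{3/2})\ne0$ on the solution. This proves
the claim.

\step{2. A crossing at each $c_i$.} Let $k=k^i$, and evaluate $\Omega$ and
$Q$ at $c_i$. Choose $e$ in the $(I_1,I_2)$ plane with $\Omega\cdot e=1$,
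and write
\[
I=c_i+r\xi+r^2E\,e,\qquad\xi\in\Omega^\perp,\quad E\in\RR .
\]
As $r\to0$, the function $r^{-2}h_r$ converges to $E+\frac12Q(\xi,\xi)$ in
$C^\infty$ on compact sets. By Proposition~\ref{pr:nf}(c) we have
$Q(k,\tau_1)\ne0$. So there is a $\xi^0\in\Omega^\perp$ with $Q(k,\xi^0)=0$
and $\xi^0_l=\frac32$ for $l\ge3$. Since $Q(k,k)\ne0$ and $Q$ has rank at
least~$2$, there is a $\xi^1\in\Omega^\perp$ with $Q(k,\xi^1)=0$ and
$Q(\xi^1,\xi^1)\ne0$.

In the $(\xi,E)$ space take affine coordinates $(p,\sigma,u,\dots)$,
centered at the point $(\xi^0,-\frac12Q(\xi^0,\xi^0))$, whose first three
axes have the directions
\[
(k,0),\qquad(\xi^1,-Q(\xi^1,\xi^0)),\qquad(0,1).
\]
The coordinates $F=(\sigma,u,\dots)$ are conserved, and we set those after
$u$ to zero. Only the level set $H=0$ matters for
Definition~\ref{df:cross}, so we may divide $H$ by $r^2Q(k,k)$. After
rescaling $\sigma$ and $u$ we have, on a fixed small ball,
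\[
H=\tilde h(p,F)+Af(y,p,F),\qquad A=r^{w(k)/2-2}\to0,
\]
where, in $C^\infty$ as $r\to0$,
\[
\tilde h\to u+\tfrac12(p^2+\epsilon\sigma^2),\qquad f\to-a(p,F)\cos y,
\qquad\epsilon=\pm1,\quad a>0 .
\]
In the rest of this step, the constants $C$ and those implied by $O$ do not
depend on $r$, and $\partial_\sigma$ is taken at fixed $u$.

Let $p_0(y,F)$ be the point where $H$ is minimal in $p$, and let $U(y,F)$ be
the minimum. Differentiating in $A$ shows that $U=U_0(F)+AU_1(y,F)$, with
$U_1\to-a(0,F)\cos y$. So $U(\cdot,F)$ has exactly two critical points. Its
maximum is at a point $y_s(F)$ near $\pi$, and $U(y_s)-U(y)$ is comparable
to $A|y-y_s|^2$. Put
\[
\psi(F)=-U(y_s,F),\qquad\lambda(F)=U_\sigma(y_s,F).
\]
Then $\psi\to-u-\frac12\epsilon\sigma^2$ and $\lambda\to\epsilon\sigma$ in
$C^1$. In particular, $(\sigma,\psi)$ are coordinates for $F$. For $\psi=0$
the zero level is a saddle with two separatrices, and for $\psi<0$ near zero
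it is a closed curve, as Definition~\ref{df:cross} requires. For $\psi>0$ it
consists of two graphs $p_\pm(y,F)$. These are tori of the
form~\eqref{eq:tori}, with actions $(P_\pm(F),F)$, where
$P_\pm=\langle p_\pm\rangle$ is the mean over $y$.

On either graph the speed $\varrho=|H_p|$ is comparable to $|p-p_0|$, and
hence to
\begin{equation}\label{eq:speed}
\bigl(\psi+A|y-y_s|^2\bigr)^{1/2}.
\end{equation}
It follows that
\[
H_\sigma=U_\sigma(y,F)+O(|p-p_0|)=\lambda+O(A|y-y_s|)+O(\varrho)
=\lambda+O(\varrho).
\]
Differentiating $H=0$ gives
$\partial_\sigma p_\pm=\mp\lambda/\varrho+O(1)$, and so
\begin{equation}\label{eq:first}
\partial_\sigma P_\pm=\mp\lambda\langle\varrho^{-1}\rangle+O(1).
\end{equation}
Differentiating again, and using $H_{pp}\ge\frac12$ and Jensen's inequality,
\begin{equation}\label{eq:second}
\begin{split}
\mp\partial_\sigma^2P_\pm
&=\bigl\langle\varrho^{-1}\bigl(H_{pp}(\partial_\sigma p_\pm)^2
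+2H_{p\sigma}\partial_\sigma p_\pm+H_{\sigma\sigma}\bigr)\bigr\rangle\\
&\ge\tfrac14\lambda^2\langle\varrho^{-3}\rangle-C\langle\varrho^{-1}\rangle
\ge\langle\varrho^{-1}\rangle
\bigl(\tfrac14\lambda^2\langle\varrho^{-1}\rangle^2-C\bigr).
\end{split}
\end{equation}
By \eqref{eq:first} and~\eqref{eq:second} we can fix a large $\kappa$,
independent of $r$, such that $\partial_\sigma^2P_\pm\ne0$ wherever
$\partial_\sigma P_\pm=\kappa$. For each $r$, tilt the $\sigma$ axis so that
$\kappa\partial_p+\partial_\sigma$ is parallel to a primitive integer vector
$k'$ in the original coordinates $I$. The tilt can be arbitrarily small, so
it affects none of the limits and bounds above.

Let $R_\pm$ be the set where $\partial_\sigma P_\pm=\kappa$, in the
rectangle $|\sigma|\le\sigma_0$, $0<\psi\le\psi_0$. By \eqref{eq:speed}
and~\eqref{eq:first}, $|\lambda|\le C\kappa(\psi_0+A)^{1/2}$ on $R_\pm$. Fix
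a small $\sigma_0$, and then fix $\psi_0$ so small that $R_\pm$ avoids the
sides $|\sigma|=\sigma_0$ for small $r$. Near the side $\psi=\psi_0$ we have
$\partial_\sigma P_\pm\to\mp\epsilon\sigma/\sqrt{2\psi}$ in $C^1$. So
$R_\pm$ meets that side exactly once, and transversally. Thus $R_\pm$ is a
closed one-dimensional submanifold of the rectangle, with a single boundary
point. The component of that point is a half-open arc along which
$\psi\to0$. Since $\partial_\sigma^2P_\pm\ne0$, the coordinate $u$ is
strictly monotone on it. As $\psi\to0$, \eqref{eq:speed} gives
$\langle\varrho^{-1}\rangle\to\infty$, and so $\lambda\to0$
by~\eqref{eq:first}. But $\lambda$ has exactly one zero $F_*$ on
$\{\psi=0\}$. Hence both arcs converge to the same $F_*$.

Near the corresponding arcs in $D$, the hypersurface $\alpha=0$ is the graph
of $P_\pm$. The vector $\kappa\partial_p+\partial_\sigma$ is tangent to it
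along the arcs, and the value of $\alpha''$ on this vector is
$-\alpha_p\,\partial_\sigma^2P_\pm\ne0$. Projection along $k'$ preserves
$u$, so it is injective on each arc. The arcs are therefore legs with
resonance $k'$. On $y=0$ we have $k'\cdot\Theta=k'\cdot\theta$, and $k'$ is
not parallel to $k$. So they form a crossing.

\step{3. The chain.} The end points in $D$ of the two legs of this crossing
have $p\to\pm\sqrt{2\psi_0}$ as $r\to0$. They lie on opposite sides of
$\{k^i\cdot\nabla h_r=0\}$, and satisfy~\eqref{eq:far} strictly for a
suitable fixed $\kappa_0$. Let $\kS$ be the part of $\{\alpha=0\}$ along
$\gamma$ in which $r<c_l<2r$ for $l\ge3$, and in which
$|k^i\cdot\nabla h_r|>\kappa_0r$ over each $D_i$. By~\eqref{eq:close} and
Proposition~\ref{pr:nf}(c), $\kS$ is diffeomorphic to the product of a cube
and the arc $\gamma$ with a short interval around each $c_i$ removed. The
crossings of step~2 connect its successive components.

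Now compute $\delta$ from $\alpha$. It does not vanish on $\kS$ over the
discs, by~\eqref{eq:close}. Outside the discs $\alpha=h_r$. So, by
Proposition~\ref{pr:nf}(d), $\delta$ vanishes in $\kS$ only on finitely many
hypersurfaces $Z$, each of which is a graph over the cube. Take $c\in Z$,
and let $\tau=\tau_1(c)$. By (d) again, $\alpha''(\tau,\tau)\ne0$, and the
hypersurface $\tau\cdot\nabla\alpha=0$ of $\kS$ is transverse to $Z$ at $c$.
Replacing $\tau$ by a nearby rational direction gives a short leg that
crosses $Z$.

On each component of the complement of the $Z$ in $\kS$,
Lemma~\ref{le:net} applies. It joins the ends of these short legs and of the
crossings to one another, and to resonant points near the two ends of
$\gamma$. We obtain a path of legs and crossings from one end of $\gamma$ to
the other. The stretches into which the crossings divide it are disjoint,
since $k^i\cdot\nabla_IH$ has opposite signs on the two sides of the $i$th
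crossing. Within each stretch we erase loops: follow a leg until it first
meets a later one, and continue on the last leg that contains this point.
The result is a chain.

\step{4. Conclusion.} As $r\to0$, the closure of the chain approaches the
tori over $\gamma$ in the fiber $\zeta=0$. So, for small $r$, it lies in
$V$, and its first and last tori lie in $V_a$ and $V_b$. Fix such an $r$.
Theorem~\ref{th:chain} gives an arbitrarily small function $P$ on $W$ such
that $H+P$ has the required orbit in the fiber $\nu=(r^{5/2},s_e)$. Let
$R_\phi$ denote the action of the circle on $W$, and let $\chi$ be a cutoff
equal to $1$ at $(r^{5/2},s_e)$, with small support not meeting $\zeta=0$.
Then
\[
\chi(|\zeta|,s)\;P\circ R_{-\arg\zeta}
\]
is a smooth invariant extension of $P$ to $\kX$. Since $r$ and $\chi$ are
fixed before $P$ is chosen, this extension is arbitrarily small in $\kH$.
\end{proof}

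\section{Application to the Kirchhoff model}\label{sec:appl}

In this section we make Theorem~\ref{th:main} explicit for a vehicle that
falls with momentum $P_e$ and spins with momentum $S_e$. We use the notation
of \cite[Section~4]{PRW08} for the physical constants, and put
\[
F_p=\frac{M_1}{I_1M_1-m^2l^2},\qquad
F_q=mgl-P_e^2\Bigl(\frac1{M_3}-\frac1{M_1}\Bigr).
\]
The nondegenerate part of the gap is given by $F_q<0<F_p^2S_e^2+4F_pF_q$.
There the signed frequencies are
\[
\omega_1=\tfrac12(F_p|S_e|+\Lambda),\qquad
\omega_2=-\tfrac12(F_p|S_e|-\Lambda),\qquad
\Lambda=\sqrt{F_p^2S_e^2+4F_pF_q},
\]
and $n_1=-n_2=\pm1$ \cite[Section~4.3]{PRW08}.

Give the vehicle one axisymmetric mode of vibration. That is, take the
product with a plane on which $\kG$ acts trivially, and let $H_0$ be the sum
of the Kirchhoff Hamiltonian and $\frac12\omega_3|z_3|^2$, where
$\omega_3>0$. The phase space has dimension~14. Since the mode is uncoupled,
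the motions above are stable for $H_0$, by \cite[Theorem~4.6]{PRW08}.

\begin{proposition}
Let $\mathcal C$ be a compact set of values $(P_e,S_e)$ in this part of the
gap, on which neither $3\omega_3$ nor $4\omega_3$ is an integer multiple of
$\Lambda$. For all $H$ in a neighborhood of $H_0$ in $\kH$, the relative
equilibria with momenta in $\mathcal C$ persist and are formally stable. For
a residual set of these $H$, every one of them is unstable.
\end{proposition}

\begin{proof}
The relative equilibria are nondegenerate, and the Hessian of some
$H_0+\lambda J$ is positive definite \cite[Remark~4.5]{PRW08}. This gives
the first statement. We have $n_3=0$, $\varpi_2=\Lambda$ and
$\varpi_3=\omega_3$, so they are admissible for $H_0$. Invariance forbids
any linear coupling between the third mode and the other two, and
$|\omega_1|\ne|\omega_2|$. So they remain elliptic and admissible for $H$
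near $H_0$, and Theorem~\ref{th:main} applies.
\end{proof}

Thus one additional mode, with a generic and arbitrarily weak coupling,
destroys stabilization by spin. No dissipation is involved, and the energy
and all five momenta are exactly conserved.

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold. Instability of dynamical systems with several
degrees of freedom. \emph{Soviet Math. Dokl.} 5 (1964), 581--585.

\bibitem{Douady} R.~Douady. Stabilit\'e ou instabilit\'e des points fixes
elliptiques. \emph{Ann. Sci. \'Ecole Norm. Sup.} 21 (1988), 1--46.

\bibitem{Fayad} B.~Fayad. Lyapunov unstable elliptic equilibria.
\emph{J. Amer. Math. Soc.} 36 (2023), 81--106.

\bibitem{FPSS} B.~Fayad, J.~Paradela, M.~Saprykina and T.~M. Seara. On the
density of Lyapunov unstable elliptic equilibria. arXiv:2609.03722 (2026).

\bibitem{GK} M.~Guardia and V.~Kaloshin. Orbits of nearly integrable systems
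accumulating to KAM tori. arXiv:1412.7088 (2014).

\bibitem{KMV} V.~Kaloshin, J.~N. Mather and E.~Valdinoci. Instability of
resonant totally elliptic points of symplectic maps in dimension~4.
\emph{Ast\'erisque} 297 (2004), 79--116.

\bibitem{KS} V.~Kaloshin and M.~Saprykina. An example of a nearly integrable
Hamiltonian system with a trajectory dense in a set of maximal Hausdorff
dimension. \emph{Comm. Math. Phys.} 315 (2012), 643--697.

\bibitem{KZ} V.~Kaloshin and K.~Zhang. \emph{Arnold Diffusion for Smooth
Systems of Two and a Half Degrees of Freedom}. Annals of Mathematics Studies
208, Princeton University Press, 2020.

\bibitem{LM} N.~E. Leonard and J.~E. Marsden. Stability and drift of
underwater vehicle dynamics: mechanical systems with rigid motion symmetry.
\emph{Physica D} 105 (1997), 130--162.

\bibitem{Mane} R.~Ma\~n\'e. On the minimizing measures of Lagrangian
dynamical systems. \emph{Nonlinearity} 5 (1992), 623--638.

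\bibitem{MS} J.-P. Marco and D.~Sauzin. Stability and instability for Gevrey
quasi-convex near-integrable Hamiltonian systems. \emph{Publ. Math. Inst.
Hautes \'Etudes Sci.} 96 (2002), 199--275.

\bibitem{Nekhoroshev} N.~N. Nekhoroshev. The
Poincar\'e--Lyapunov--Liouville--Arnol'd theorem. \emph{Funct. Anal. Appl.}
28 (1994), 128--129.

\bibitem{PRW04} G.~W. Patrick, M.~Roberts and C.~Wulff. Stability of Poisson
equilibria and Hamiltonian relative equilibria by energy methods.
\emph{Arch. Ration. Mech. Anal.} 174 (2004), 301--344.

\bibitem{PRW08} G.~W. Patrick, M.~Roberts and C.~Wulff. Stability
transitions for axisymmetric relative equilibria of Euclidean symmetric
Hamiltonian systems. \emph{Nonlinearity} 21 (2008), 325--352;
arXiv:0705.1552.

\end{thebibliography}

\end{document}
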